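\documentclass[12pt]{amsart}

\usepackage[a4paper]{geometry}
\usepackage{amsfonts, amsmath, amssymb}

\def\zz{\mathbb{Z}}
\def\rr{\mathbb{R}}
\newcommand{\ft}{F_\tau}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\title[Simplicity in the irrational-slope Thompson's group]{A short proof of simplicity for the commutator subgroup of the irrational-slope Thompson's group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Burillo, Nucinkis and Reeves that the irrational-slope Thompson's group $\ft$ has simple commutator subgroup. We show that a map of the unit interval into itself, with slopes and breakpoints of the allowed type, agrees with a single commutator on any given compact subset of $(0,1)$. The theorem follows by applying this twice: once to the elements of $\ft$, and once to an affine contraction.
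\end{abstract}

\section*{Introduction}

Among the relatives of Thompson's group $F$ is the group $\ft$ studied by Cleary \cite{cleary}, in which the slope $1/2$ is replaced by $\tau=(\sqrt5-1)/2$ and the dyadic rationals by $\zz[\tau]$. This note gives a simpler proof of the main theorem of Burillo, Nucinkis and Reeves on this group \cite[Theorem 6.4]{bnr}.

\medskip
{\bf Theorem \ref{simple}} {\it The commutator subgroup of $\ft$ is simple.}
\medskip

For $F$ there is a quick proof, given by Belk \cite[Theorem 1.4.5]{belk} following Epstein \cite{epstein}. It relies on the fact that $F'$ contains every element which is trivial near $0$ and $1$, and this fails for $\ft$. The proof in \cite{bnr} derives a presentation from tree diagrams, computes the abelianisation, proves $\ft'=\ft''$ by counting carets, and then applies a theorem of Higman \cite{higman}.

Two shorter routes are available in the literature. The derived group of the subgroup of elements with bounded support is simple \cite[Corollary C10.3]{bs}, and it can be identified with $\ft'$ by the argument which Gal and Gismatullin give for the Higman--Thompson groups \cite[Lemma 3.2]{gg}. More recently, Hyde, Skipper and Zaremsky \cite[Proposition 2.6]{hsz} have proved a simplicity criterion for locally moving groups with abelian germs, which also covers $\ft$.

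The proof given here rests on one statement, proved in Section \ref{comm}. It concerns piecewise linear maps with slopes in $\langle\tau\rangle$ and breakpoints in $\zz[\tau]$ which send $[0,1]$ \emph{into} itself, but not necessarily onto itself. We call these maps inward.

\medskip
{\bf Proposition \ref{extension}} {\it An inward map agrees, on any given compact subset of $(0,1)$, with a commutator of two elements of $\ft$.}
\medskip

It follows that inward maps preserve membership and non-membership in any normal subgroup $N$ of $\ft'$. Applied to the elements of $\ft$, this makes $N$ normal in $\ft$. Applied to an affine contraction, it moves any two elements of $\ft$ into an interval so small that their commutator visibly lies in $N$. The details are in Section \ref{simplicity}.

The individual devices have precedents. The last step is the double commutator argument of Higman and Epstein, in the form used by Belk. Replacing a group element, on a compact set, by an element of the commutator subgroup appears in \cite[Section 2.4]{bg} and \cite[Lemma 3.6]{kkl}, and the commutator we use for this is the one in the proof of \cite[Proposition 2.3]{gg}. Conjugating a commutator by a map which shrinks the whole interval is the idea of \cite[Lemma 3.2]{gg} and \cite[Lemma 2.5]{hsz}. Proving first that $N$ is normal in the whole group is a strategy known for full groups, see \cite[Section 4]{liao}. The contribution of this note is to obtain all the required reductions from Proposition \ref{extension}, and to prove that proposition from an explicit formula. None of the cited results is used in the proofs.

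\section{Definitions and first properties}

Write $A=\zz[\tau]$. Since $\tau(1+\tau)=1$, the number $\tau$ is a unit of $A$. The ring $A$ is dense in $\rr$, because it contains $\tau^k\zz$ for every $k$.

\begin{defn}
A homeomorphism between intervals is \emph{admissible} if it consists of finitely many pieces $x\mapsto\tau^kx+c$, with $k\in\zz$ and $c\in A$, meeting at points of $A$.
\end{defn}

Each piece maps $A$ onto $A$, so admissible maps are closed under composition and inversion. The group $\ft$ consists of the piecewise linear homeomorphisms of $[0,1]$ with slopes in $\langle\tau\rangle$ and finitely many breakpoints, all in $A$. These are exactly the admissible homeomorphisms of $[0,1]$, since the condition $c\in A$ follows piece by piece from $f(0)=0$. We extend them to $\rr$ by the identity.

Maps are composed from right to left, $[f,g]=fgf^{-1}g^{-1}$, and $\supp f$ is the set of points moved by $f$. Recall that $\supp(gfg^{-1})=g(\supp f)$, and that bijections with disjoint supports commute.

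\begin{lem}\label{basic}
Let $g,h,t,u,w$ be bijections of $\rr$.
\begin{enumerate}
\item If $g$ and $h$ agree on $\supp w$, then $gwg^{-1}=hwh^{-1}$.
\item The commutator $[u,t]$ agrees with $u$ outside $t(\supp u)$.
\item If $w\in\ft'$, then $\supp w$ lies in a compact subset of $(0,1)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The maps $h^{-1}g$ and $w$ have disjoint supports, so they commute.

(2) We have $[u,t]=u\,(tu^{-1}t^{-1})$, and the second factor has support $t(\supp u)$.

(3) The slopes at $0$ and at $1$ are homomorphisms from $\ft$ to an abelian group. Hence $w$ has slope $1$ at both of these fixed points, and is the identity near them.
\end{proof}

Apart from the bound on the number of breakpoints, the next lemma is a special case of \cite[Theorem A4.1]{bs}; compare \cite[Corollary 1]{cleary}. For $\ft$ the map can simply be written down.

\begin{lem}\label{interp}
Given $a<b$ and $c<d$ in $A$, there is an admissible homeomorphism $[a,b]\to[c,d]$ with at most one breakpoint.
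\end{lem}

\begin{proof}
After translating, assume $a=c=0$. Choose $k\in\zz$ with $\tau^{k+1}b\le d<\tau^kb$, and put
$$
s=\frac{d-\tau^{k+1}b}{\tau^k-\tau^{k+1}}.
$$
The denominator is the unit $\tau^{k+2}$, so $s\in A$. Also $0\le s<b$ and $\tau^ks+\tau^{k+1}(b-s)=d$. Take slope $\tau^k$ on $[0,s]$ and slope $\tau^{k+1}$ on $[s,b]$.
\end{proof}

\section{Inward maps and commutators}\label{comm}

\begin{defn}
An admissible homeomorphism $\alpha$ of $\rr$ is \emph{inward} if $\alpha([0,1])\subseteq[0,1]$.
\end{defn}

All elements of $\ft$ are inward. Observe that if $\alpha$ is inward and $f\in\ft$, then $\alpha f\alpha^{-1}$ is admissible and has support in $\alpha([0,1])$, so it belongs to $\ft$.

\begin{prop}\label{extension}
Let $\alpha$ be inward and let $K\subset(0,1)$ be compact. Then there are $u,t\in\ft$ such that $[u,t]$ agrees with $\alpha$ on $K$.
\end{prop}

\begin{proof}
Choose $a<b$ in $A$ with $K\subseteq[a,b]\subset(0,1)$. Since $\alpha$ is inward and strictly increasing, we have $0<\alpha(a)<\alpha(b)<1$. Choose $c\in A$ with $0<c<\min\{a,\alpha(a)\}$.

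Let $u\in\ft$ be the identity on $[0,c]$ and equal to $\alpha$ on $[a,b]$, the two gaps being filled by maps $[c,a]\to[c,\alpha(a)]$ and $[b,1]\to[\alpha(b),1]$ from Lemma \ref{interp}. Let $t\in\ft$ consist of maps $[0,c]\to[0,b]$ and $[c,1]\to[b,1]$ from the same lemma. Then $t(\supp u)\subseteq(b,1)$. By Lemma \ref{basic}(2), on $[a,b]$ the commutator $[u,t]$ agrees with $u$, and hence with $\alpha$.
\end{proof}

Taking $\alpha(x)=\tau x$ and $K=\{1/2\}$, we see in particular that $\ft'$ is nontrivial.

\section{Simplicity}\label{simplicity}

\begin{thm}\label{simple}
The commutator subgroup of $\ft$ is simple.
\end{thm}

\begin{proof}
Let $N$ be a nontrivial normal subgroup of $\ft'$. If $w\in\ft'$ and $\alpha$ is inward, then by Lemma \ref{basic}(3) and Proposition \ref{extension} some $h\in\ft'$ agrees with $\alpha$ on $\supp w$. Lemma \ref{basic}(1) gives $\alpha w\alpha^{-1}=hwh^{-1}$, and therefore
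\begin{equation}\label{star}
w\in N\iff\alpha w\alpha^{-1}\in N. \tag{$\ast$}
\end{equation}
Letting $\alpha$ range over $\ft$, we see that $N$ is normal in $\ft$.

Take $1\ne n\in N$. By continuity and the density of $A$, there is an interval $J=[c,c+\tau^k]\subset[0,1]$, with $c\in A$, such that $n(J)\cap J=\varnothing$. Now let $\alpha$ be the inward map $x\mapsto c+\tau^kx$. Given any $f,g\in\ft$, the elements $f_1=\alpha f\alpha^{-1}$ and $g_1=\alpha g\alpha^{-1}$ of $\ft$ have support in $J$. The commutator $m=[f_1,n]$ lies in $N$, and it agrees with $f_1$ on $J$ by Lemma \ref{basic}(2). Thus $mg_1m^{-1}=f_1g_1f_1^{-1}$ by Lemma \ref{basic}(1), and
$$
\alpha[f,g]\alpha^{-1}=[f_1,g_1]=[m,g_1]\in N.
$$
By (\ref{star}) we have $[f,g]\in N$. Hence $N=\ft'$.
\end{proof}

As in the case of $F$, a slightly stronger statement follows.

\begin{cor}
A nontrivial subgroup $H$ of $\ft$ which is normalised by $\ft'$ contains $\ft'$. In particular, all proper quotients of $\ft$ are abelian.
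\end{cor}

\begin{proof}
Take $1\ne n\in H$, choose $J$ and $\alpha$ as above, and take $1\ne w\in\ft'$. Then $w_1=\alpha w\alpha^{-1}$ is a nontrivial element of $\ft'$ with support in $J$. The commutator $[w_1,n]$ lies in $H\cap\ft'$, and it is nontrivial because it agrees with $w_1$ on $J$. So $H\cap\ft'$ is a nontrivial normal subgroup of $\ft'$, and Theorem \ref{simple} applies.
\end{proof}

\section{Conclusions}

The earlier arguments divide the problem into several parts. In \cite{bnr} the simplicity of $\ft''$ and the equality $\ft'=\ft''$ are proved separately. The route through \cite{bs} and \cite{gg} requires a transitivity theorem, a simplicity criterion for boundedly supported groups, and a comparison of two commutator subgroups. The criterion of \cite{hsz}, which is more general than our theorem, is prepared by three lemmas on the groups of elements supported in an interval. These say that their commutator subgroups have no interior fixed points, that these subgroups can stretch one interval over another, and that each of their elements lies in the corresponding subgroup for a smaller interval.

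Here the equivalence (\ref{star}) is the only reduction. There is no auxiliary family of subgroups, no dynamical argument about orbits, and no separate proof that $\ft'$ is perfect. We also never need to decide which elements of bounded support belong to $\ft'$, so the $2$-torsion in the abelianisation plays no role. In exchange, the argument does not recover the description of $\ft'$ given in \cite{bnr}, nor the uniform simplicity bounds of \cite{gg}.

The only arithmetic input is that $\tau$ and $1-\tau$ are both units of $A$. Hence the same proof applies to the Bieri--Strebel group $G([0,1];A,P)$ whenever $A$ is a subring of $\rr$ and $P$ is a group of positive units of $A$ containing some $p<1$ for which $1-p$ is a unit. One allows all slopes in $P$ in the definition of an admissible map, and writes $p$ for $\tau$ in the constructions. With $p=1/2$ this includes $F$ and the Thompson--Stein group $F_{2,3}$.

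\end{document}
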